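\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem*{renewal}{Renewal theorem}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}

\title[Unstable Martin boundary: a short proof]{Reflected random walks in the quadrant: a short proof of the instability of the Martin boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ignatiouk-Robert, Kurkova and Raschel studied reflected random walks in the quadrant that can escape along either axis. They showed that the Martin boundary is homeomorphic to $\Z\cup\{\pm\infty\}$ or to $\R\cup\{\pm\infty\}$, according to whether a certain parameter is rational or not, and that exactly two of its points are minimal. We give a short proof of this theorem and of the Green function asymptotics behind it, under weaker assumptions. The proof needs neither complex analysis nor rates of convergence. It compares the walk with the homogeneous walk on $\Z^2$, and uses the one-dimensional renewal theorem together with the inequality between arithmetic and geometric means.

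\medskip

\noindent\textsc{R\'esum\'e.} Nous donnons une preuve courte, sous des hypoth\`eses affaiblies, du th\'eor\`eme d'Ignatiouk-Robert, Kurkova et Raschel sur l'instabilit\'e de la fronti\`ere de Martin de marches r\'efl\'echies dans le quart de plan. Elle repose sur une comparaison avec la marche homog\`ene et sur le th\'eor\`eme du renouvellement, sans recours \`a l'analyse complexe.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Martin boundary and instability}

\subsubsection*{Background}
Let $Z$ be an irreducible transient Markov chain on a countable set, with transition operator $P$ and a reference state $0$. Its Green function and its Martin kernel are
\[
 g(w,z)=\sum_{n\geq0}\P_w\bigl(Z(n)=z\bigr),\qquad K(w,z)=\frac{g(w,z)}{g(0,z)}.
\]
We write $z_n\to\infty$ when $z_n$ eventually leaves each finite set. The Martin boundary is the set of pointwise limits of $K(\cdot,z_n)$ along such sequences, with the topology of pointwise convergence. The Poisson--Martin theorem states that each non-negative solution of $Ph=h$ is the integral of these limits against a finite positive measure; see \cite{Do} or \cite[Sec.~24]{Wo}. A boundary point is minimal if it is harmonic and spans an extreme ray of the cone of non-negative harmonic functions.

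\subsubsection*{The instability theorem}
In \cite{IKR}, Ignatiouk-Robert, Kurkova and Raschel consider walks in $\N^2$ that are homogeneous away from two boundary strips. The interior drift points towards both strips, and the reflection pushes the walk to infinity along each of them. They prove that the Green function at a distant point $(i,j)$ is asymptotically a sum of two terms, of orders $x_1^{-i}$ and $y_1^{-j}$, where $x_1,y_1>1$ depend only on the interior jumps. As a result, the Martin boundary is countable if $\log x_1/\log y_1$ is rational, and is an interval otherwise.

\subsubsection*{Contribution}
We prove both results again, for the whole class of walks treated in \cite{IKR}. Besides elementary facts on Markov chains, we quote two theorems: the Poisson--Martin theorem and the renewal theorem for random walks on $\Z$. The argument also removes an aperiodicity assumption and weakens the moment assumptions.

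\subsection{Earlier approaches}

\subsubsection*{The analytic method}
For nearest neighbor walks, the Martin boundary was found by Kurkova and Malyshev \cite{KM} through analysis on an elliptic curve. As noted in \cite{IKR}, their results already contain an instability of this kind. To allow large jumps, the proof in \cite{IKR} first obtains the limit of the Green function along each strip, and then an exponential rate for this limit, by means of geometric ergodicity and Markov renewal theory. The rate gives a meromorphic continuation of the boundary generating functions. A study of the zeros of the kernel then allows the contours of a double Cauchy integral to be moved. Finally, the positivity of the leading constants is taken from \cite{DKW}. Of all these steps we keep only the first limit, for which we give a shorter proof.

We know of no other proof for this class of walks. The later classification of Ignatiouk-Robert \cite{IR} sets the present regime aside (it is case (B7) there) and refers to \cite{IKR}.

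\subsubsection*{Probabilistic methods, and what we borrow}
It is classical to compare a chain with the homogeneous walk through a renewal equation and to apply an exponential change of measure. See Ignatiouk-Robert and Loree \cite{IL} for killed walks in the quadrant, and Foley and McDonald \cite{FM} for stationary distributions of networks. Our identity \eqref{eq:resolvent} is a resolvent identity of this type, and it is the counterpart, for coefficients, of the functional equation in \cite{IKR}. The proof of Lemma~\ref{lem:rough}(ii) and the passage from the Green function to the Martin boundary follow \cite{IKR}. The convexity behind \eqref{eq:midpoint} is also used there, to place a contour. What we add is the observation that, once the two expected main terms are subtracted from \eqref{eq:resolvent}, a single elementary estimate (Lemma~\ref{lem:key}) controls everything that remains.

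\section{The model}

\subsection{The main model}
Let $\N=\{0,1,2,\dots\}$. Fix an integer $k_0\geq1$ and probability measures $\mu_{k,\ell}$ on $\Z^2$, for $0\leq k,\ell\leq k_0$. For an arbitrary $w=(k,\ell)\in\N^2$, set $\mu_w=\mu_{k,\ell}=\mu_{k\wedge k_0,\ell\wedge k_0}$. The chain $Z=(X,Y)$ on $\N^2$ makes from $w$ a step of law $\mu_w$. Thus the step law is $\mu=\mu_{k_0,k_0}$ outside the union $B$ of the two strips
\[
 B_1=\N\times\{0,\dots,k_0-1\},\qquad B_2=\{0,\dots,k_0-1\}\times\N .
\]

\begin{Assumption}\label{as1}
For $0\leq k,\ell\leq k_0$, the measure $\mu_{k,\ell}$ has a finite first moment and is carried by $\{(a,b):a\geq-k,\ b\geq-\ell\}$.
\end{Assumption}

\subsection{Auxiliary models}
Let $Z_0$ be the random walk on $\Z^2$ with step law $\mu$. Let $Z_1=(X_1,Y_1)$ be the chain on $\N\times\Z$ whose step from $(k,\ell)$ has law $\mu_{k,k_0}$. Let $Z_2=(X_2,Y_2)$ be the chain on $\Z\times\N$ whose step from $(k,\ell)$ has law $\mu_{k_0,\ell}$. For $r=1,2$, the chains $Z$ and $Z_r$ started at the same point can be coupled so as to agree up to and including the time
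\[
 \tau_r=\inf\{n\geq0:Z(n)\in B_r\}.
\]

\begin{Assumption}\label{as2}
Each of the chains $Z$, $Z_0$, $Z_1$, $Z_2$ is irreducible.
\end{Assumption}

\begin{Assumption}\label{as3}
Both coordinates of the mean of $\mu$ are negative.
\end{Assumption}

The coordinates $X_1$ and $Y_2$ are irreducible Markov chains on $\N$. They are positive recurrent, by Foster's criterion applied to the identity function \cite[Ch.~I]{As}. Denote their stationary distributions by $\pi_1$ and $\pi_2$, and put
\[
 V_1=\sum_{k\geq0}\pi_1(k)\,\E_{(k,0)}Y_1(1),\qquad V_2=\sum_{\ell\geq0}\pi_2(\ell)\,\E_{(0,\ell)}X_2(1).
\]

\section{Results}

\subsection{Statements}

\begin{Assumption}\label{as4}
$V_1>0$ and $V_2>0$.
\end{Assumption}

Let $\mathcal N_r$ be the number of visits of $Z$ to $B_r$, and let $h_r(w)=\P_w(\mathcal N_r<\infty)$.

\begin{thm}[Asymptotics along the boundary]\label{thm:boundary}
Under Assumptions \ref{as1}--\ref{as4}, the chain $Z$ is transient, and $h_1,h_2$ are positive, harmonic and linearly independent. For all $w\in\N^2$ and $k\in\N$,
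\[
 \lim_{\ell\to\infty}g\bigl(w,(k,\ell)\bigr)=h_1(w)\frac{\pi_1(k)}{V_1},\qquad
 \lim_{\ell\to\infty}g\bigl(w,(\ell,k)\bigr)=h_2(w)\frac{\pi_2(k)}{V_2}.
\]
\end{thm}

The remaining results require a Cram\'er condition.

\begin{Assumption}\label{as5}
There exist $x_1,y_1>1$ such that
\[
 \sum_{a,b}x_1^a\,\mu(a,b)=\sum_{a,b}y_1^b\,\mu(a,b)=1,
\]
and such that $\kappa_1=\sum_{a,b} a\,x_1^a\mu(a,b)$ and $\kappa_2=\sum_{a,b} b\,y_1^b\mu(a,b)$ are finite. Moreover, $\sum_{a,b} x_1^a\mu_w(a,b)<\infty$ for $w\in B_2$, and $\sum_{a,b} y_1^b\mu_w(a,b)<\infty$ for $w\in B_1$.
\end{Assumption}

\begin{prop}\label{prop:pi}
Under Assumptions \ref{as1}--\ref{as5}, the limits
\[
A_1=\lim_{i\to\infty} x_1^i\pi_1(i),\qquad A_2=\lim_{j\to\infty} y_1^j\pi_2(j)
\]
exist and belong to $(0,\infty)$.
\end{prop}

\begin{thm}[Asymptotics in the whole quadrant]\label{thm:interior}
Under Assumptions \ref{as1}--\ref{as5}, for every $z_0\in\N^2$, as $i+j\to\infty$,
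\[
 g\bigl(z_0,(i,j)\bigr)=h_1(z_0)\frac{\pi_1(i)}{V_1}+h_2(z_0)\frac{\pi_2(j)}{V_2}+o\bigl(x_1^{-i}+y_1^{-j}\bigr).
\]
\end{thm}

Set $t_0=\log x_1/\log y_1$ and $c_r=A_r/V_r$. With the origin as reference state, define
\[
 K_\sigma=\frac{c_1y_1^\sigma h_1+c_2h_2}{c_1y_1^\sigma h_1(0)+c_2h_2(0)}\quad(\sigma\in\R),\qquad
 K_{+\infty}=\frac{h_1}{h_1(0)},\qquad K_{-\infty}=\frac{h_2}{h_2(0)}.
\]

\begin{thm}[Martin boundary]\label{thm:martin}
Suppose that Assumptions \ref{as1}--\ref{as5} hold, and let $z_n=(i_n,j_n)\to\infty$. Then $K(\cdot,z_n)$ converges pointwise if and only if $j_n-t_0i_n$ has a limit $\sigma\in[-\infty,+\infty]$, and in that case it converges to $K_\sigma$. The Martin boundary is homeomorphic to $\Z\cup\{\pm\infty\}$ if $t_0\in\mathbb Q$, and to $\R\cup\{\pm\infty\}$ if $t_0\notin\mathbb Q$. In both cases the minimal boundary is $\{K_{-\infty},K_{+\infty}\}$.
\end{thm}

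Theorems \ref{thm:boundary}, \ref{thm:interior} and \ref{thm:martin} contain Theorems 1, 3 and 4 of \cite{IKR}, respectively. Indeed, Assumptions \ref{as1}--\ref{as4} are the basic assumptions of \cite{IKR}, less the aperiodicity of $X_1$ and $Y_2$. For its Theorems 3 and 4, that paper further requires the Laplace transform of $\mu$ to be finite near the whole curve on which it equals $1$, which provides $x_1$ and $y_1$. It also requires the transforms of the boundary laws to be finite in neighborhoods of $(\log x_1,0)$ for $w\in B_2$, and of $(0,\log y_1)$ for $w\in B_1$. These conditions imply Assumption~\ref{as5}. The exponential rate in \cite[Thm.~2]{IKR} is an intermediate step there, which we neither use nor reprove.

\subsection{Proof of Theorem \ref{thm:martin}}
By Proposition~\ref{prop:pi}, the sequences $x_1^i\pi_1(i)$ and $y_1^j\pi_2(j)$ are bounded above and below by positive constants. The error in Theorem~\ref{thm:interior} is therefore negligible compared with the main term, and
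\[
 K\bigl(w,(i,j)\bigr)\sim\frac{h_1(w)\pi_1(i)/V_1+h_2(w)\pi_2(j)/V_2}{h_1(0)\pi_1(i)/V_1+h_2(0)\pi_2(j)/V_2}\qquad(i+j\to\infty).
\]
Suppose that $j_n-t_0i_n\to\sigma$, and note that $x_1^{-i}y_1^{j}=y_1^{j-t_0i}$. If $\sigma$ is finite, then $i_n$ and $j_n$ both tend to infinity, so that $\pi_1(i_n)/\pi_2(j_n)\to y_1^\sigma A_1/A_2$. If $\sigma=+\infty$ or $-\infty$, the two-sided bounds show that this ratio tends to $\infty$ or $0$, respectively. In all cases $K(\cdot,z_n)\to K_\sigma$.

The map $\sigma\mapsto K_\sigma$ is continuous on the compact space $[-\infty,+\infty]$, and it is injective because $h_1,h_2$ are linearly independent. Passing to subsequences gives the converse implication. It also follows that the Martin boundary is homeomorphic to the set $\Sigma$ of limit values of $j-t_0i$ as $(i,j)\to\infty$ in $\N^2$.

The two axes give $\pm\infty\in\Sigma$. If $t_0=p/q$ in lowest terms, with $p,q>0$, then $j-t_0i$ maps $\Z^2$ onto $q^{-1}\Z$. Adding multiples of $(q,p)$ shows that each value is taken at infinitely many points of $\N^2$. Hence $\Sigma=q^{-1}\Z\cup\{\pm\infty\}$. If $t_0$ is irrational, its positive multiples are dense modulo $1$. For any real $\sigma$ we can then find integers $i_n\to+\infty$ and $j_n$ with $j_n-t_0i_n\to\sigma$, and $j_n$ is positive for large $n$. Hence $\Sigma=[-\infty,+\infty]$.

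Finally, each $K_\sigma$ is a convex combination of $K_{+\infty}$ and $K_{-\infty}$. By the Poisson--Martin theorem, the cone of non-negative harmonic functions is $\R_+h_1+\R_+h_2$. Its extreme rays are those of $h_1$ and $h_2$. \qed

\subsection{Organization and main ideas}
Sections \ref{sec:rough} and \ref{sec:proof1} prove Theorem~\ref{thm:boundary}, by a maximum principle which reduces it to starting points far away in the strips. Sections \ref{sec:prelim} and \ref{sec:proof2} prove Proposition~\ref{prop:pi} and Theorem~\ref{thm:interior}.

The idea for Theorem~\ref{thm:interior} is the following. The function $g(z_0,\cdot)$ is the potential, for the homogeneous walk $Z_0$, of signed charges attached to the two strips. The function $(i,j)\mapsto\pi_1(i)$ is the potential of translation invariant charges attached to the full vertical lines, and symmetrically for $\pi_2$. After subtraction, Theorem~\ref{thm:boundary} says that the charge left on a vertical line is bounded and tends to $0$ upwards. Its upper part contributes at most $\varepsilon x_1^{-i}$. Its lower part contributes $o(x_1^{-i/2}y_1^{-j/2})$, and a geometric mean is at most an arithmetic mean.

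The assumptions are invariant under exchange of the coordinates. We prove each statement in one version and use its mirror image freely. We shall apply the following classical result twice; see \cite[Sec.~XI.9]{Fe} or \cite[Sec.~24]{Sp}.

\begin{renewal}
Let $S$ be an irreducible random walk on $\Z$, started at $0$, whose steps are integrable with mean $\kappa>0$. Then $u(\ell)=\sum_{n\geq0}\P(S_n=\ell)$ satisfies $u(\ell)\leq u(0)<\infty$ for all $\ell\in\Z$, and $u(\ell)\to1/\kappa$ as $\ell\to+\infty$.
\end{renewal}

\section{Preliminary results to the proof of Theorem \ref{thm:boundary}}\label{sec:rough}

In this section and the next, only Assumptions \ref{as1}--\ref{as4} are in force. Let $g_1$ be the Green function of $Z_1$.

\begin{lem}\label{lem:half}
From any starting point, $Y_1(n)\to+\infty$ almost surely. For fixed $k\in\N$, the quantity $g_1(w,(k,\ell))$ is bounded in $(w,\ell)$ and tends to $\pi_1(k)/V_1$ as $\ell\to+\infty$.
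\end{lem}

\begin{proof}
Let $T_0<T_1<\cdots$ be the times at which $X_1=k$. The blocks of steps made between consecutive times $T_n$ are i.i.d.\ and independent of the path up to $T_0$. During a block, $X_1$ spends a mean time $\pi_1(i)/\pi_1(k)$ at $i$. Hence the sum $R_n$ of the absolute values of the vertical steps in the $n$th block is integrable, and $S_n=Y_1(T_n)-Y_1(T_0)$ is a random walk with drift $V_1/\pi_1(k)>0$. By the law of large numbers, $S_n/n\to V_1/\pi_1(k)$ and $R_n/n\to0$ almost surely. This proves the first claim.

The walk $S$ is irreducible because $Z_1$ is. If $u$ is its Green function, then $g_1(w,(k,\ell))=\E_w\,u(\ell-Y_1(T_0))$. The renewal theorem and dominated convergence give the second claim.
\end{proof}

\begin{lem}\label{lem:rough}
Fix $k,L\in\N$.
\begin{enumerate}
\item[(i)] $\P_{(k,\ell)}\bigl(\inf_nY(n)\leq L\bigr)\to0$ as $\ell\to\infty$.
\item[(ii)] The chain $Z$ is transient, and $\sup_{w,\ell}g(w,(k,\ell))<\infty$.
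\item[(iii)] From any starting point, $Z$ almost surely visits $B$ infinitely often.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $L\geq k_0$. By the coupling, the probability then equals $\P_{(k,0)}(\inf_nY_1(n)\leq L-\ell)$, and this infimum is finite by Lemma~\ref{lem:half}.

(ii) The probability $\rho$ that $Z_1$ returns to $z=(k,\ell)$ is less than $1$ and does not depend on $\ell$. The return probability of $Z$ to $z$ is at most $\rho+\P_z(\tau_1<\infty)$. By (i), this is at most $(1+\rho)/2$ for large $\ell$, and then $g(z,z)\leq2/(1-\rho)$. So $Z$ is transient, and $g(z,z)$ is finite for the remaining values of $\ell$ too. It remains to use $g(w,z)\leq g(z,z)$.

(iii) Outside $B$ the steps have law $\mu$, whose drift is negative. By the law of large numbers, $Z$ reaches $B$ almost surely from every point. The Markov property concludes the proof.
\end{proof}

\begin{lem}\label{lem:potential}
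Let $f:\N^2\to\R$ be bounded, with $f(w)\to0$ as $w\to\infty$ in $B$. Put $\psi=f-Pf$. If $\sum_wg(z_0,w)\psi^+(w)<\infty$, then
\[
 f(z_0)=\sum_wg(z_0,w)\psi(w).
\]
In particular, $f\leq Pf$ implies $f\leq0$.
\end{lem}

\begin{proof}
Let $T$ be the first time $\geq n$ at which $Z$ is in $B$. It is finite by Lemma~\ref{lem:rough}(iii). Optional stopping gives
\[
 f(z_0)=\E_{z_0}f\bigl(Z(T\wedge N)\bigr)+\E_{z_0}\sum_{m<T\wedge N}\psi\bigl(Z(m)\bigr).
\]
Let $N\to\infty$ and then $n\to\infty$. By transience, $Z(T)$ tends to infinity in $B$, so the first term tends to $0$ by bounded convergence. For the second term, apply monotone convergence to $\psi^+$ and $\psi^-$.
\end{proof}

\section{Proof of Theorem \ref{thm:boundary}}\label{sec:proof1}

Transience is Lemma~\ref{lem:rough}(ii). The functions $h_1,h_2$ are harmonic because the events $\{\mathcal N_r<\infty\}$ are shift invariant. On $\{\tau_1=\infty\}$ we have $\mathcal N_1=0$, and also $\mathcal N_2=\infty$ almost surely by Lemma~\ref{lem:rough}(iii). Thus $1-h_1(w)$ and $h_2(w)$ are both at most $\P_w(\tau_1<\infty)$. By Lemma~\ref{lem:rough}(i) and symmetry,
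\begin{equation}\label{eq:hlimits}
 (h_1,h_2)\to(1,0)\ \text{ at infinity in }B_2,\qquad (h_1,h_2)\to(0,1)\ \text{ at infinity in }B_1 .
\end{equation}
Hence $h_1,h_2$ are linearly independent, and by irreducibility they are positive everywhere.

Now fix $k$, put $c=\pi_1(k)/V_1$, and let $M<\infty$ bound both $g(\cdot,(k,\cdot))$ and $g_1(\cdot,(k,\cdot))$. We must show that the bounded function
\[
 D(w)=\limsup_{\ell\to\infty}\bigl|g\bigl(w,(k,\ell)\bigr)-c\,h_1(w)\bigr|
\]
vanishes. Since $g(\cdot,z)$ is harmonic off $z$, Fatou's lemma gives $D\leq PD$. By Lemma~\ref{lem:potential}, it is enough to check that $D\to0$ at infinity in $B$.

The chains $Z$ and $Z_1$ agree up to $\tau_1$, so the strong Markov property gives
\[
 \bigl|g\bigl(w,(k,\ell)\bigr)-g_1\bigl(w,(k,\ell)\bigr)\bigr|\leq M\,\P_w(\tau_1<\infty).
\]
With Lemma~\ref{lem:half}, this yields $D(w)\leq(M+c)\,\P_w(\tau_1<\infty)$, which tends to $0$ at infinity in $B_2$. On the other hand, $Z$ must enter $\{X\leq k\}$ in order to visit $(k,\ell)$, so
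\[
 D(w)\leq M\,\P_w\bigl(\inf_nX(n)\leq k\bigr)+c\,h_1(w).
\]
This tends to $0$ at infinity in $B_1$, by \eqref{eq:hlimits} and the mirror image of Lemma~\ref{lem:rough}(i). \qed

\section{Preliminary results to the proof of Theorem \ref{thm:interior}}\label{sec:prelim}

From now on Assumption~\ref{as5} also holds. For $(i,j)\in\Z^2$ and $w\in\N^2$, write
\[
 \omega(i,j)=x_1^{-i}+y_1^{-j},\qquad \eta(i,j)=x_1^{i/2}y_1^{j/2},\qquad \nu_w=\mu_w-\mu .
\]
Note that $1/\eta\leq\omega/2$, and that $\nu_w=0$ for $w\notin B$.

\subsection{Estimates for the homogeneous walk}
Let $G=\sum_{n\geq0}\mu^{*n}$ be the Green function of $Z_0$ started at the origin, so that $\mu*G=G-\delta_0$. Then $U(i)=\sum_jG(i,j)$ is the Green function of the first coordinate of $Z_0$, and $U(i)\leq U(0)$.

The sequence $x_1^iU(i)$ is the Green function of the irreducible walk on $\Z$ whose step law is $a\mapsto x_1^a\sum_b\mu(a,b)$. The mean $\kappa_1$ of this law is positive. Indeed, $\xi=x_1^a$ is a non-constant variable of mean $1$ under $\mu$, so $\kappa_1\log x_1=\E(\xi\log\xi)>0$ by Jensen's inequality. By the renewal theorem, with $C=U(0)<\infty$,
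\begin{equation}\label{eq:column}
 U(i)\leq Cx_1^{-i}\quad(i\in\Z),\qquad \lim_{i\to+\infty}x_1^iU(i)=1/\kappa_1 .
\end{equation}

Next, let $\theta=\sum_z\eta(z)\mu(z)$. By Assumption~\ref{as5},
\[
 2-2\theta=\sum_{a,b}\bigl(x_1^{a/2}-y_1^{b/2}\bigr)^2\mu(a,b).
\]
The right-hand side is positive, since $Z_0$ is irreducible and so $\mu$ is not carried by a line through the origin. Therefore
\begin{equation}\label{eq:midpoint}
 \sum_{z\in\Z^2}\eta(z)G(z)=\sum_{n\geq0}\theta^n<\infty .
\end{equation}

\begin{lem}\label{lem:key}
Let $\varphi:\Z\to\R$ be bounded, with $\varphi(\ell)\to0$ as $\ell\to+\infty$. Let $\nu$ be a finite signed measure on $\Z^2$ with $\sum_{a,b} x_1^a|\nu(a,b)|<\infty$. Then, as $|i|+|j|\to\infty$,
\[
 \sum_{\ell\in\Z}\varphi(\ell)\,(\nu*G)(i,j-\ell)=o\bigl(\omega(i,j)\bigr).
\]
\end{lem}

\begin{proof}
The sum equals $(\nu*F)(i,j)$, where $F(i,j)=\sum_\ell\varphi(\ell)G(i,j-\ell)$. We first prove that $F=o(\omega)$. Fix $L$ and write $F=F'+F''$, where $F'$ collects the terms $\ell>L$ and $F''$ the terms $\ell\leq L$. By \eqref{eq:column},
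\[
 |F'(i,j)|\leq C\sup_{\ell>L}|\varphi(\ell)|\;\omega(i,j).
\]
By \eqref{eq:midpoint},
\[
 \sum_{z\in\Z^2}\eta(z)|F''(z)|\leq\|\varphi\|_\infty\sum_{\ell\leq L}y_1^{\ell/2}\sum_{z\in\Z^2}\eta(z)G(z)<\infty .
\]
The terms of a convergent series tend to zero, so $F''=o(1/\eta)=o(\omega)$. Letting $L\to\infty$, we get $F=o(\omega)$. Now
\[
 \frac{(\nu*F)(i,j)}{\omega(i,j)}=\sum_{a,b}\nu(a,b)\,\frac{F(i-a,j-b)}{\omega(i,j)} .
\]
Each fraction on the right tends to $0$, because $\omega(i-a,j-b)\leq(x_1^a+y_1^b)\,\omega(i,j)$. By \eqref{eq:column}, its modulus is at most $C\|\varphi\|_\infty x_1^a$. Dominated convergence finishes the proof.
\end{proof}

\subsection{The stationary distributions: proof of Proposition \ref{prop:pi}}
Let $P_1$ be the transition operator of $X_1$. Fix $i\in\N$ and consider the bounded function $f(k)=U(i-k)$. Summing $\mu*G=G-\delta_0$ along a vertical line gives
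\[
 (f-P_1f)(k)=\1_{\{k=i\}}-\sum_{a,b}\nu_{k,k_0}(a,b)\,U(i-k-a),
\]
and the last sum vanishes for $k\geq k_0$. The left-hand side has mean zero under $\pi_1$, so
\begin{equation}\label{eq:pi}
 \pi_1(i)=\sum_{k<k_0}\pi_1(k)\sum_{a,b}\nu_{k,k_0}(a,b)\,U(i-k-a).
\end{equation}
Multiply by $x_1^i$ and let $i\to\infty$. Writing $e(k)=x_1^k$, we obtain from \eqref{eq:column}, Assumption~\ref{as5} and dominated convergence that $A_1$ exists, is finite, and satisfies
\[
 \kappa_1A_1=\sum_{k<k_0}\pi_1(k)\,(P_1e-e)(k).
\]

To see that it is positive, let $\bar e=\min(e,x_1^{k_0-1})$. This bounded function attains its maximum at every $k\geq k_0$, so $P_1\bar e\leq\bar e$ there. By stationarity, $\sum_{k<k_0}\pi_1(k)(P_1\bar e-\bar e)(k)\geq0$. Since $e=\bar e$ on $\{k<k_0\}$, it follows that
\[
 \kappa_1A_1\geq\sum_{k<k_0}\pi_1(k)\,P_1(e-\bar e)(k).
\]
The right-hand side is positive, because $e>\bar e$ on $\{k\geq k_0\}$ and, by irreducibility, $X_1$ can jump into this set from some $k<k_0$. \qed

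\section{Proof of Theorem \ref{thm:interior}}\label{sec:proof2}

\textit{Step 1: a resolvent identity.} Fix $z=(i,j)\in\N^2$ and let $f(w)=G(z-w)$, which is bounded by $C$. Since $Pf(w)=(\mu_w*G)(z-w)$, we have
\[
 (f-Pf)(w)=\1_{\{w=z\}}-(\nu_w*G)(z-w).
\]
The sums of $G$ along vertical lines are bounded by $C$, and its sums along horizontal lines are bounded as well, by symmetry. The same is then true of $|\nu_w|*G$. Now $B$ is covered by finitely many such lines, and $\nu_w$ takes finitely many values. So $f$ is summable on $B$, and in particular tends to $0$ at infinity there, and $\sum_{w\in B}|(\nu_w*G)(z-w)|<\infty$. Moreover, $g(z_0,\cdot)$ is bounded on $B$ by Lemma~\ref{lem:rough}(ii). Thus Lemma~\ref{lem:potential} applies and gives
\begin{equation}\label{eq:resolvent}
 g(z_0,z)=G(z-z_0)+\sum_{w\in B}g(z_0,w)\,(\nu_w*G)(z-w),
\end{equation}
the series being absolutely convergent.

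\medskip

\textit{Step 2: subtraction of the main terms.} By the definition of $U$, identity \eqref{eq:pi} can be written as
\[
 \pi_1(i)=\sum_{k<k_0}\ \sum_{\ell\in\Z}\pi_1(k)\,(\nu_{k,k_0}*G)(i-k,j-\ell),
\]
and there is a mirror formula for $\pi_2(j)$. In \eqref{eq:resolvent}, split $B$ into the finite square $B_1\cap B_2$, $k_0$ vertical half-lines and $k_0$ horizontal half-lines. For $0\leq k<k_0$ and $0\leq\ell<k_0$ respectively, define on $\Z$ the functions
\begin{align*}
 \varphi_k(n)&=g\bigl(z_0,(k,n)\bigr)\1_{\{n\geq k_0\}}-h_1(z_0)\pi_1(k)/V_1,\\
 \widetilde\varphi_\ell(n)&=g\bigl(z_0,(n,\ell)\bigr)\1_{\{n\geq k_0\}}-h_2(z_0)\pi_2(\ell)/V_2 .
\end{align*}
We obtain the exact formula
\begin{align*}
 g(z_0,z)-h_1(z_0)\frac{\pi_1(i)}{V_1}&-h_2(z_0)\frac{\pi_2(j)}{V_2}\\
 &=G(z-z_0)+\sum_{w\in B_1\cap B_2}g(z_0,w)\,(\nu_w*G)(z-w)\\
 &\quad+\sum_{k<k_0}\ \sum_{n\in\Z}\varphi_k(n)\,(\nu_{k,k_0}*G)(i-k,j-n)\\
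 &\quad+\sum_{\ell<k_0}\ \sum_{n\in\Z}\widetilde\varphi_\ell(n)\,(\nu_{k_0,\ell}*G)(i-n,j-\ell).
\end{align*}

\medskip

\textit{Step 3: conclusion.} By Theorem~\ref{thm:boundary}, the functions $\varphi_k$ and $\widetilde\varphi_\ell$ are bounded and tend to $0$ at $+\infty$. By Assumption~\ref{as5}, every translate of $\nu_w$ with $w\in B_2$ satisfies the moment condition of Lemma~\ref{lem:key}. The finitely many terms on the first line of the right-hand side are $o(\omega(z))$ by that lemma, applied with $\varphi=\1_{\{0\}}$ and with $\nu$ a translate of $\delta_0$ or of $\nu_w$. The $k_0$ series on the second line are $o(\omega(z))$ by the same lemma with $\varphi=\varphi_k$. Those on the third line are $o(\omega(z))$ by its mirror image. This proves Theorem~\ref{thm:interior}. \qed

\end{document}
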